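\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Comparison for space-fractional diffusion equations]{On the comparison principle for nonlinear space-fractional diffusion equations of Caputo type}
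\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $u_t=F(x,t,(D^\alpha_xu)_x)$, where $F$ is merely continuous and its slopes in the last variable lie between $\lambda$ and $\Lambda$. We prove the comparison principle for viscosity solutions, and solve the Dirichlet problem, when $\Lambda/\lambda$ is less than $K_\alpha=(1+\sin\frac{\pi\alpha}2)/(1-\sin\frac{\pi\alpha}2)$. This constant is optimal for every $\alpha\in(0,1)$: comparison and uniqueness can fail for each larger ratio. We also show that a linear equation with a measurable coefficient may have two different limits of classical solutions.
\end{abstract}

\maketitle

\section{Introduction}
We are concerned with the Cauchy-Dirichlet problem for the equation
\begin{equation}\label{e:main}
u_t=F\big(x,t,(D^\alpha_xu)_x\big)\quad\text{in $Q_T=(0,l)\times(0,T)$.}
\end{equation}
Here $0<\alpha<1$ and
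$$
D^\alpha_xv(x)=\frac1{\Gamma(1-\alpha)}\int_0^x\frac{v'(y)}{(x-y)^\alpha}\,dy
$$
is the Caputo derivative. The function $F$ is continuous and, for some positive $\lambda$ and $\Lambda$ which may depend on $(x,t)$,
\begin{equation}\label{e:ell}
\lambda(r-r')\le F(x,t,r)-F(x,t,r')\le\Lambda(r-r')\quad\text{for $r\ge r'$.}
\end{equation}
We want to find out when these assumptions alone imply the comparison principle.

The flux $-D^\alpha_xu$ appears in a model of infiltration of water into soil, see \cite{Voller}. A constant storage capacity leads to $F=r+f(x,t)$. A capacity which varies in space and time leads to $F=a(x,t)r+f(x,t)$, and one which differs between wetting and drying makes $F$ nonlinear.

For $F=r+f(x,t)$, Namba and Rybka \cite{NR} introduced viscosity solutions, proved the comparison principle by doubling the variables, and obtained existence by Perron's method. The same operator has been studied by means of analytic semigroups \cite{Rys} and special solutions \cite{NRS}. The recent survey \cite{RRV} describes the state of the subject, and the viscosity theory presented there is still that of \cite{NR}. There are also comparison theorems for general integro-differential equations, see \cite{BI}, \cite{MS} and \cite{GMS}. They ask for quantitative continuity of the leading term, of Lipschitz or H\"older type. For $\alpha=1$ the situation is simpler, because the $L^2$ estimate for $u_t-au_{xx}$ holds for all measurable $a$ between two positive constants, see \cite{Krylov} and \cite{DL}.

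It turns out that for $\alpha<1$ the answer is governed by the number
$$
K_\alpha=\frac{1+\sin(\pi\alpha/2)}{1-\sin(\pi\alpha/2)}.
$$
For instance $K_{1/3}=3$, and $K_\alpha\to\infty$ as $\alpha\to1$. Our main result has two parts. Theorem \ref{t:comparison} says that \emph{the comparison principle holds for every continuous $F$ satisfying \eqref{e:ell} with $\Lambda<K_\alpha\lambda$}. No convexity and no modulus of continuity are required. In particular, it holds for $u_t=a(D^\alpha_xu)_x+f$ with any positive continuous $a$; the case $a\equiv1$ is \cite[Theorem 4.1]{NR}. Theorem \ref{t:counter} says that \emph{for all constants with $\Lambda>K_\alpha\lambda$ there is a continuous $F$ satisfying \eqref{e:ell} for which comparison and uniqueness fail}. Thus the constant cannot be improved for any $\alpha$. Below the threshold we also solve the Dirichlet problem, see Theorem \ref{t:existence}, which extends \cite[Theorem 5.6]{NR}.

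Section \ref{s:stab} deals with linear equations whose coefficients converge almost everywhere. Their solutions have a unique limit if $\Lambda/\lambda<K_\alpha$, while two different limits may occur if $\Lambda/\lambda\ge\min\{K_\alpha^3,4K_\alpha^2\}$, see Theorem \ref{t:stab}. This is the phenomenon found by Nadirashvili \cite{Nad}, see also \cite{Saf}, for second order elliptic equations in dimensions three and higher. Here it occurs in one space dimension. We do not decide the borderline case $\Lambda=K_\alpha\lambda$ of the comparison principle, nor the exact threshold in Theorem \ref{t:stab}.

Let us indicate the origin of our tools. The positive results use a condition of Cordes type, cf. \cite{Cordes}, and an $L^2$ estimate obtained by de Simon's method \cite{deSimon}. Viscosity solutions are then compared with strong ones, in the spirit of \cite{CCKS}. The counterexamples use convex integration, see \cite{MSv} and \cite{AFS}. Dong and Li \cite{DL} recently applied it to disprove $L^p$ estimates for $u_t=au_{xx}$. Since our operator is dispersive, we replace laminates by iterated circular means, as in Edgar's construction of plurisubharmonic envelopes \cite{Edgar}. Concentration of periodic adjoint solutions, together with a periodic Poisson problem, was used by Jiang and Xu \cite{JX} to disprove Aleksandrov-Bakelman-Pucci estimates for general measurable kernels. The new point here is that, above $K_\alpha$, a solution and an adjoint solution can be made large on the same set, so that their product has a large integral.

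\section{Preliminaries on fractional derivatives}
We write $z=(x,t)$, $Lu=(D^\alpha_xu)_x$ and
$$
s=1+\alpha,\qquad\omega=\frac{\pi\alpha}2,\qquad K=K_\alpha,\qquad\text{so that}\quad\sin\omega=\frac{K-1}{K+1},\quad\cos\omega=\frac{2\sqrt K}{K+1}.
$$
Let $u\in C^2(0,l)\cap C[0,l)$ and $u'\in L^1(0,l)$. If we extend $u$ by $u(0)$ to $x<0$, then \cite[Proposition 2.1]{NR} takes the form
\begin{equation}\label{e:L}
Lu(x)=C_\alpha\int_0^\infty[u(x-\sigma)-u(x)+u'(x)\sigma]\frac{d\sigma}{\sigma^{2+\alpha}},\qquad C_\alpha=\frac{\alpha(\alpha+1)}{\Gamma(1-\alpha)}.
\end{equation}
We recall that $Lx^s=\Gamma(1+s)$ and $Lx^\alpha=0$. For functions given on the whole line, in particular periodic ones, we define $L$ by \eqref{e:L}. It is then the Fourier multiplier with the symbol
\begin{equation}\label{e:symbol}
(i\xi)^s=|\xi|^s(-\sin\omega+i\operatorname{sgn}\xi\,\cos\omega).
\end{equation}
Its adjoint $L^*$ has the conjugate symbol.

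The constant $K$ comes from the following estimate.

\begin{proposition}\label{p:L2}
Let $\cR=I\times(t_1,t_2)$, where $I\subset(0,l)$ is an open interval. Let $c\in C(\overline I)$ be positive and let $\|\cdot\|_c$ be the $L^2$ norm with the weight $1/c$. There is a bounded linear operator $\cG:L^2(\cR)\to C_b(\R^2)$ with the following properties. The function $\phi=\cG h$ vanishes outside $I\times(t_1,\infty)$, the restrictions to $\cR$ of the distributions $\phi_t$ and $L\phi$ belong to $L^2(\cR)$, and
\begin{equation}\label{e:L2}
\phi_t-cL\phi=h\quad\text{in $\cR$},\qquad\sin\omega\,\|cL\phi\|_c\le\|h\|_c.
\end{equation}
\end{proposition}

\begin{proof}
We may take $t_1=0$. Let $V$ consist of the functions in $H^{s/2}(\R)$ which vanish outside $I$. By \eqref{e:symbol} and the Poincar\'e inequality, the form $\mathcal E(v,w)=\langle-Lv,w\rangle$ is bounded and coercive on $V$, and $|\arg\mathcal E(v,v)|\le\frac\pi2-\omega$.

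We extend $h$ by zero and denote by $\hat h(p)$ its Laplace transform in $t$. For $\Re p\ge0$ the Lax-Milgram lemma gives a unique $v=v(p)\in V$, holomorphic in $p$, such that $p(v,w)_c+\mathcal E(v,w)=(\hat h,w)_c$ for $w\in V$. Thus $pv-cLv=\hat h$ in $I$. The argument of $(-cLv,pv)_c=\bar p\,\mathcal E(v,v)$ is at most $\pi-\omega$ in absolute value. Hence
\begin{align*}
\|\hat h\|_c^2&\ge\|pv\|_c^2+\|cLv\|_c^2-2\cos\omega\,\|pv\|_c\|cLv\|_c\\
&\ge\sin^2\omega\,\max\{\|pv\|_c^2,\|cLv\|_c^2\}.
\end{align*}
Coercivity gives $\|v\|_V^2\le C\|\hat h\|_c\|v\|_c$, and so
$$
(1+|p|)\|v\|_c+(1+|p|)^{1/2}\|v\|_V\le C\|\hat h\|_c.
$$
By the theorems of Paley-Wiener and Plancherel, $v$ is the transform of a function $\phi$ which vanishes for $t<0$ and satisfies \eqref{e:L2}. Finally,
$$
\|v\|_\infty\le C\|v\|_c^{1-1/s}\|v\|_V^{1/s}\le C(1+|p|)^{-1+1/(2s)}\|\hat h\|_c.
$$
Since $s>1$, the integral of the right-hand side over the imaginary axis is at most $C\|h\|_c$. Therefore $\phi$ is continuous and $\|\phi\|_\infty\le C\|h\|_c$.
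\end{proof}

The next two lemmas are needed only for the counterexamples. The torus $\T^2=\R^2/(2\pi\mathbb Z)^2$ carries the normalized Lebesgue measure.

\begin{lemma}\label{l:twoscale}
Let $O$ be $Q_T$ or $\T^2$, let $\Psi\in C_c^\infty(O\times\T^2)$ and $\rho>0$. For $k\in\mathbb N$ set
$$
y_k(z)=(kx,\lfloor\rho k^s\rfloor t),\qquad\Psi^k(z)=k^{-s}\Psi(z,y_k(z)).
$$
Then, uniformly on $\overline O$ as $k\to\infty$,
$$
L\Psi^k-(L_{y_1}\Psi)(z,y_k(z))\to0,\qquad\partial_t\Psi^k-\rho\,(\partial_{y_2}\Psi)(z,y_k(z))\to0.
$$
The first relation also holds for $L^*$.
\end{lemma}

\begin{proof}
The second relation follows from the chain rule. For the first one we expand $\Psi=\sum_{j\in\mathbb Z^2}A_j(z)e^{ij\cdot y}$. The Fourier transform of $A_j$ in $x$ decays rapidly in $(\xi,j)$, uniformly in $t$. Since
$$
|(i(\xi+j_1k))^s-(ij_1k)^s|\le s|\xi|(|\xi|+|j_1|k)^\alpha,
$$
the error is $O(k^{\alpha-s})$.
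\end{proof}

\begin{lemma}\label{l:cell}
Let $a,M\in C^\infty(\T^2)$ be positive and $M_t+L^*(aM)=0$. If $f\in C^\infty(\T^2)$ and $\int Mf=0$, then $\chi_t-aL\chi=f$ has a unique solution $\chi\in C^\infty(\T^2)$ with mean zero. If $a$ and $f$ depend smoothly on parameters, so does $\chi$.
\end{lemma}

\begin{proof}
Let $P=\partial_t-aL$ and $\mathcal H^j=\{\chi:\chi,\chi_t,L\chi\in H^j(\T^2)\}$. For constant $a$ the estimate
$$
\|\chi\|_{\mathcal H^0}\le C(\|P\chi\|_{L^2}+\|\chi\|_{L^2})
$$
follows from \eqref{e:symbol}. It extends to every smooth positive $a$ by freezing the coefficient, because the commutator of $L$ with a cut-off function has order $\alpha<s$ in $x$. Hence $P:\mathcal H^0\to L^2$ is semi-Fredholm. Its index is zero, as we see by deforming $a$ to $1$. Difference quotients show that $P\chi\in H^j$ implies $\chi\in\mathcal H^j$.

The range of $P$ is orthogonal to $M$. So, if $P\chi=0$, then
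$$
0=\int MP(\chi^2)=-C_\alpha\int Ma\int_0^\infty(\chi(x-\sigma,t)-\chi(x,t))^2\frac{d\sigma}{\sigma^{2+\alpha}}.
$$
Thus $\chi$ does not depend on $x$, and by the equation it is constant. Consequently, the range equals $M^\perp$. The map $(\chi,\mu)\mapsto P\chi+\mu$ is therefore an isomorphism of $\{\chi\in\mathcal H^j:\int\chi=0\}\times\R$ onto $H^j$ for each $j$. Its inverse is smooth in the parameters.
\end{proof}

\section{Definition of a solution}
We supplement \eqref{e:main} with the condition
\begin{equation}\label{e:bc}
u=g\quad\text{on $\partial_pQ_T=([0,l]\times\{0\})\cup(\{0,l\}\times[0,T))$.}
\end{equation}
From now on $F\in C(Q_T\times\R)$ is nondecreasing in $r$. We use the notion of solution from \cite[Section 3]{NR}. Contact with test functions is considered on $Q_{T,0}=[0,l)\times(0,T)$, since \eqref{e:L} involves the value at $x=0$. The class of test functions is
$$
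\mathcal T=\{\varphi\in C^{2,1}(Q_T)\cap C(Q_{T,0}):\ \varphi_x(\cdot,t)\in L^1(0,l)\text{ for all }t\}.
$$
By $u^*$ and $u_*$ we denote the upper and lower semicontinuous envelopes of $u$.

\begin{definition}\label{d:visc}
A function $u:Q_T\cup\partial_pQ_T\to\R$ is a \emph{subsolution} of \eqref{e:main} if $u^*<\infty$ on $Q_{T,0}$ and
\begin{equation}\label{e:test}
\varphi_t(\hat z)\le F(\hat z,L\varphi(\hat z))
\end{equation}
whenever $\varphi\in\mathcal T$ and $u^*-\varphi$ attains its maximum over $Q_{T,0}$ at $\hat z\in Q_T$. A \emph{supersolution} is defined symmetrically, with $u_*$, minima and the reverse inequality. A \emph{solution} has both properties. It solves \eqref{e:main}, \eqref{e:bc} if moreover $u^*=u_*=g$ on $\partial_pQ_T$.
\end{definition}

\begin{remark}\label{r:basic}
(i) By \eqref{e:L}, $L\varphi$ is continuous in $Q_T$ for $\varphi\in\mathcal T$, and it is nonpositive at an interior point of global maximum of $\varphi$. Hence, if $u\in\mathcal T$ and $u_t\le F(z,Lu)$ at $\hat z$, then $u$ passes the test \eqref{e:test} at $\hat z$.

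(ii) The definition is local in time for functions which are bounded above on $[0,l]\times[0,T']$ for all $T'<T$. Indeed, let $\varphi$ touch $u^*$ from above at $\hat z$ within a strip $t_1<t<t_2$. Then $\chi(t)\varphi+(1-\chi(t))\beta(t)$ does so on $Q_{T,0}$, if $\chi$ is a cut-off function equal to $1$ near $\hat t$ and $\beta\ge u^*$ is smooth.
\end{remark}

\begin{lemma}\label{l:limit}
Let $F_n\to F$ locally uniformly in $Q_T\times\R$ and let $u_n\in C(\overline{Q_T})$ converge uniformly to $u$. Suppose that for each compact $Z\subset Q_T$ and all large $n$ the function $u_n$ passes the test \eqref{e:test} for $F_n$ at the points of $Z$. Then $u$ is a subsolution of \eqref{e:main}. The same is true for supersolutions. The functions $F_n$ need not be continuous.
\end{lemma}

\begin{proof}
Let $u-\varphi$ have a maximum at $\hat z\in Q_T$ and set $\varphi_\nu=\varphi+\nu|z-\hat z|^2$, $\nu>0$. For large $n$ the function $u_n-\varphi_\nu$ attains its maximum over $Q_{T,0}$ at a point $z_n$, and $z_n\to\hat z$. Hence $\partial_t\varphi_\nu(z_n)\le F_n(z_n,L\varphi_\nu(z_n))$. We let $n\to\infty$ and then $\nu\to0$.
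\end{proof}

\section{Comparison principle}
Here is the first half of our main result.

\begin{theorem}\label{t:comparison}
Let $F\in C(Q_T\times\R)$ satisfy \eqref{e:ell} with positive $\lambda,\Lambda\in C(Q_T)$ such that $\Lambda<K_\alpha\lambda$ in $Q_T$. Suppose that $u$ is a subsolution and $v$ is a supersolution of \eqref{e:main}, and that $-\infty<u^*\le v_*<\infty$ on $\partial_pQ_T$. Then $u^*\le v_*$ in $Q_T$.
\end{theorem}

We shall place a strong solution between $u$ and $v$. Let us call a rectangle $\cR=I\times(t_1,t_2)\subset Q_T$ \emph{good} if there are a positive $c\in C(\overline I)$ and $\theta<\sin\omega$ such that
\begin{equation}\label{e:cordes}
|F(z,r)-F(z,r')-c(x)(r-r')|\le\theta c(x)|r-r'|\quad\text{for $z\in\cR$ and $r,r'\in\R$.}
\end{equation}
The inequality $\Lambda<K\lambda$ means that $(\Lambda-\lambda)/(\Lambda+\lambda)<\sin\omega$. So, under the assumptions of the theorem, $\cR$ is good if $I\Subset(0,l)$ and $t_1,t_2$ are close enough to a given $t_0\in(0,T)$. It suffices to take $c=\frac12(\lambda+\Lambda)(\cdot,t_0)$.

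\begin{lemma}\label{l:strong}
Let $\cR$ be good and $F(\cdot,0)\in L^2(\cR)$. Let $g\in C^\infty([0,l]\times\R)$ be such that $Lg$ is bounded on $\cR$. Then there is $h\in L^2(\cR)$ such that $w=g+\cG h$ satisfies \eqref{e:main} a.e. in $\cR$. Moreover, for each compact $Z\subset\cR$ and $\eps>0$ there are $w^\pm\in C^\infty([0,l]\times\R)$ with
$$
|w^\pm-w|<\eps\ \text{ on $[0,l]\times[t_1,t_2]$},\qquad\pm\big(w^\pm_t-F(z,Lw^\pm)\big)>0\ \text{ on $Z$.}
$$
\end{lemma}

\begin{proof}
Set $G(z,r)=F(z,Lg+r)-g_t$. By \eqref{e:L2} and \eqref{e:cordes}, the map $h\mapsto G(z,L\cG h)-cL\cG h$ is a contraction in $\|\cdot\|_c$ with the constant $\theta/\sin\omega$. Let $h$ be its fixed point and $\phi=\cG h$. Then $\phi_t=G(z,L\phi)$ a.e. in $\cR$, which is the first claim.

A superscript $\delta$ will denote convolution with a nonnegative mollifier supported in $(0,\delta)^2$. The function $\phi^\delta$ vanishes for $x\le0$, so the two meanings of $L\phi^\delta$ agree, and $L\phi^\delta=(L\phi)^\delta$. We fix $\chi\in C_c(\cR;[0,1])$ equal to $1$ on $Z$. The function
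$$
f=\chi\,|\phi^\delta_t-G(z,L\phi^\delta)|\in C_c(\cR)
$$
tends to zero in $L^2$ as $\delta\to0$. Let $\theta<\theta'<\sin\omega$. The same contraction argument gives $\psi$ in the range of $\cG$ such that
$$
\psi_t=c\,(L\psi+\theta'|L\psi|)+f\quad\text{a.e. in $\cR$},\qquad\|\psi\|_\infty\le C\|f\|_c.
$$
We fix $\delta$ so that $|\phi^\delta-\phi|+\|\psi\|_\infty<\eps/2$ on $[0,l]\times[t_1,t_2]$, and we set $\nu=\eps/(2T)$.

If $x,x'\in\overline I$ are close enough, then $c(x')(r+\theta'|r|)\ge c(x)(r+\theta|r|)$ for all $r$. Hence, for small $\delta'$, Jensen's inequality and the continuity of $f$ give
$$
\psi^{\delta'}_t+\nu>c\,(L\psi^{\delta'}+\theta|L\psi^{\delta'}|)+f\quad\text{on $Z$.}
$$
By \eqref{e:cordes} the functions $w^\pm=g+\phi^\delta\pm(\psi^{\delta'}+\nu t)$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comparison}]
We write $u,v$ for $u^*,v_*$. Suppose that $u-v\ge\eps>0$ at a point with $t<T'<T$. The set $Z_0=\{u-v\ge\eps,\ t\le T'\}$ is a compact subset of $Q_T$. Let $t_0$ be the minimum of $t$ on $Z_0$ and let $I\Subset(0,l)$ be an open interval containing the projection of $Z_0$. We choose $0<t_1<t_0<t_2<T'$ so that $\cR=I\times(t_1,t_2)$ is good.

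The compact set $S=([0,l]\times[t_1,t_2])\setminus(I\times(t_1,t_2])$ does not meet $Z_0$. Hence $u<v+\eps'$ on $S$ for some $\eps'<\eps$. By semicontinuity and a partition of unity there is a smooth $g$ with $u<g<v+\eps'$ on $S$. Let $w$ be given by Lemma \ref{l:strong}, so that $w=g$ on $S$.

We claim that $u\le w$ in $\cR$. Otherwise, for a small $\mu>0$, the function $\Phi=u-w-\mu/(t_2-t)$ has a positive maximum $3m$ on $[0,l]\times[t_1,t_2)$. The set $Z=\{\Phi\ge m\}$ is a compact subset of $\cR$. We take $w^+$ corresponding to $Z$ with $|w^+-w|<m$. Then $u-w^+-\mu/(t_2-t)$ attains its maximum at a point of $Z$. By Remark \ref{r:basic} (ii) we have $w^+_t<F(z,Lw^+)$ at this point, which is impossible.

In the same way $w^-$ yields $w\le v+\eps'$ in $\cR$. Thus $u-v\le\eps'$ in $\cR$, although $\cR$ meets $Z_0$.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem \ref{t:comparison}, problem \eqref{e:main}, \eqref{e:bc} has at most one solution. In particular, comparison and uniqueness hold for $u_t=a(D^\alpha_xu)_x+f$ whenever $a,f\in C(Q_T)$ and $a>0$.
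\end{corollary}

\begin{proof}
The first claim is immediate. For the second one we take $\lambda=\Lambda=a$.
\end{proof}

\section{Existence of solutions}
Lemma \ref{l:strong} also produces solutions. No barriers are needed, so the source term may be unbounded.

\begin{theorem}\label{t:existence}
Let $F\in C(Q_T\times\R)$ satisfy \eqref{e:ell} with positive $\lambda,\Lambda\in C(\overline{Q_T})$ such that $\Lambda<K_\alpha\lambda$ on $\overline{Q_T}$. If $F(\cdot,0)\in L^2(Q_T)$ and $g$ is uniformly continuous, then \eqref{e:main}, \eqref{e:bc} has exactly one solution, and it belongs to $C(\overline{Q_T})$.
\end{theorem}

\begin{proof}
There is $\tau>0$ such that all rectangles $(0,l)\times(t_1,t_2)\subset Q_T$ with $t_2-t_1\le\tau$ are good. Suppose first that $T\le\tau$. We approximate $g$ uniformly on $\partial_pQ_T$ by smooth functions $g_n$ which do not depend on $x$ near $x=0$. Then $Lg_n$ is bounded, and Lemma \ref{l:strong} gives $w_n\in C(\overline{Q_T})$ equal to $g_n$ on $\partial_pQ_T$. We apply Remark \ref{r:basic} (i) and Lemma \ref{l:limit} to the approximations $w_n^\pm$, with $Z$ exhausting $Q_T$, and see that $w_n$ is a solution. Adding a constant preserves solutions, so Theorem \ref{t:comparison} yields
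$$
\|w_n-w_m\|_\infty\le\sup_{\partial_pQ_T}|g_n-g_m|.
$$
The limit of $w_n$ is a solution by Lemma \ref{l:limit}.

For a general $T$ we solve successively on overlapping strips of height at most $\tau$. By Remark \ref{r:basic} (ii) and Theorem \ref{t:comparison} the solutions agree on the overlaps, and so they define a solution in $Q_T$.
\end{proof}

\section{Optimality of the constant}
We turn to the second half of the main result.

\begin{theorem}\label{t:counter}
Let $\lambda,\Lambda$ be positive constants with $\Lambda>K_\alpha\lambda$. There is $F\in C(\overline{Q_T}\times\R)$ satisfying \eqref{e:ell} and $F(\cdot,0)=0$ for which \eqref{e:main} has a solution $u\in C(\overline{Q_T})$ and a supersolution $v\in C(\overline{Q_T})$ such that
$$
u\le v\ \text{ on $\partial_pQ_T$},\qquad u(z_0)>v(z_0)\ \text{ for some $z_0\in Q_T$.}
$$
Moreover, \eqref{e:main}, \eqref{e:bc} with $g=u|_{\partial_pQ_T}$ has a solution different from $u$.
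\end{theorem}

The second solution is understood as in Definition \ref{d:visc}. We do not claim that it is continuous inside $Q_T$.

\subsection{Oscillating perturbations}
After rescaling time we may assume that $\lambda\Lambda=1$. We equip $\R^2$ with the maximum norm and set
$$
\cD u=(Lu,u_t),\qquad\be=(1,1),\qquad\cC=\{(X,Y):\lambda X<Y<\Lambda X\}.
$$
The open convex cone $\cC$ contains $\be$, lies in $\{X>0\}$ and is symmetric under the exchange of $X$ and $Y$.

For $\rho>0$ let $\bw_\rho=(e^{i\omega},\rho)\in\C^2$ and $\vartheta_k=kx+\lfloor\rho k^s\rfloor t$. Let $O$ be $Q_T$ or $\T^2$ and let $B\in C_c^\infty(O;\C)$. Since $i^s=ie^{i\omega}$, Lemma \ref{l:twoscale} shows that, uniformly on $\overline O$,
\begin{equation}\label{e:wave}
\cD\phi_k=\Re(Be^{i\vartheta_k}\bw_\rho)+o(1),\qquad\text{where}\quad\phi_k=k^{-s}\Im(Be^{i\vartheta_k}).
\end{equation}
The real linear isomorphism
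$$
\xi_\rho:\R^2\to\C,\qquad\xi_\rho(X,Y)=Y-\rho e^{i\omega}X,
$$
sends $\Re(B\bw_\rho)$ to $\frac\rho2(1-e^{2i\omega})B$. Thus, in the coordinate $\xi_\rho$, the waves \eqref{e:wave} describe circles.

We need to superpose many such waves. Let $\Omega\subset\R^N$ be open and let $V_1,\dots,V_m$ be complex subspaces of $\C^N$. A vector $A\in V_j$ is \emph{admissible} at $p\in\Omega$ if $p+\Re(\zeta A)\in\Omega$ for all $\zeta\in\C$ with $|\zeta|\le1$. A family $\mathcal F\subset C(\overline O;\Omega)$ is \emph{flexible} if it has the following property. Whenever $P\in\mathcal F$, $A\in C_c^\infty(O;V_j)$ and $A(z)$ is admissible at $P(z)$ for all $z$, there are $P_k\in\mathcal F$ and integers $n_k$ such that
$$
P_k-P-\Re(Ae^{i(kx+n_kt)})\to0\quad\text{uniformly.}
$$
Given a bounded upper semicontinuous function $\Phi=\Phi_0$ on $\overline O\times\Omega$, we set
$$
\Phi_{n+1}(z,p)=\inf_A\frac1{2\pi}\int_0^{2\pi}\Phi_n\big(z,p+\Re(Ae^{i\vartheta})\big)\,d\vartheta,
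$$
where $A\in V_j$ is admissible at $p$ and $j\equiv n\pmod m$. Since $A=0$ is admissible, $\Phi_n$ decreases to a bounded function $\widetilde\Phi\le\Phi$.

\begin{lemma}\label{l:relax}
The function $\widetilde\Phi$ is upper semicontinuous, and $\widetilde\Phi(z,p)$ does not exceed the mean of $\widetilde\Phi(z,p+\Re(Ae^{i\vartheta}))$ for any $A$ admissible at $p$. If $\mathcal F$ is flexible, then
$$
\inf_{P\in\mathcal F}\int_O\Phi(z,P(z))\,dz=\inf_{P\in\mathcal F}\int_O\widetilde\Phi(z,P(z))\,dz.
$$
\end{lemma}

\begin{proof}
A fixed $A$ is admissible on an open set of $p$. If $\Phi_n$ is upper semicontinuous, so is the corresponding mean, by Fatou's lemma. Hence all $\Phi_n$ and $\widetilde\Phi$ are upper semicontinuous. The mean value inequality follows by dominated convergence. For the last claim it suffices to show that, for each $n$ and $P\in\mathcal F$,
\begin{equation}\label{e:onestep}
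\inf_{P'\in\mathcal F}\int_O\Phi_n(z,P')\le\int_O\Phi_{n+1}(z,P).
\end{equation}

Let $\beta$ be a continuous function with $\beta>\Phi_{n+1}(z,P(z))$ on $\overline O$. Each point has a neighborhood in which one constant $A\in V_j$ is admissible and gives a mean less than $\beta$. We divide $O$ into finitely many rectangles, each contained in such a neighborhood, and multiply the constants by cut-off functions. Given $\eps>0$, this produces an admissible $A\in C_c^\infty(O;V_j)$ with
$$
\int_O\frac1{2\pi}\int_0^{2\pi}\Phi_n\big(z,P+\Re(Ae^{i\vartheta})\big)\,d\vartheta\,dz\le\int_O\beta+\eps.
$$
The left-hand side is at least $\limsup_k\int_O\Phi_n(z,P_k)$, by the Riemann-Lebesgue lemma applied to continuous majorants of $\Phi_n$. The infimum over $\beta$ and $\eps$ gives \eqref{e:onestep}.
\end{proof}

The assumption $\Lambda>K\lambda$ enters only through the next lemma.

\begin{lemma}\label{l:block}
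Let $\Lambda>K\lambda$, $H>0$, and let $\eta>0$ be such that $\{|p-\be|\le\eta\}\subset\cC$. There are $R>H$ and $\phi,m_1,m_2\in C^\infty(\T^2)$ such that $\be+\cD\phi\in\cC$ on $\T^2$,
\begin{equation}\label{e:m}
\int m_1=\int m_2=0,\quad\partial_tm_1+L^*m_2=0,\quad|m_1-\phi_t|<\eta,\quad|m_2-L\phi|<\eta,
\end{equation}
and the open set $E=\{|\be+\cD\phi-R\be|<\eta R\}$ satisfies $R^2|E|>H$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the maps $\be+\cD\phi:\T^2\to\cC$, with $\phi$ smooth, for which there is a smooth $\psi$ such that $|L^*\psi-\phi_t|<\eta$ and $|\psi_t+L\phi|<\eta$. For such $\phi$ the functions $m_1=L^*\psi$ and $m_2=-\psi_t$ satisfy \eqref{e:m}.

The family $\mathcal F$ contains the constant $\be$. It is flexible for $\Omega=\cC$ and $V_1=\C\bw_1$. Indeed, when we add to $\phi$ the wave $\phi_k$ from \eqref{e:wave} with $\rho=1$, we add to $\psi$ the function $\psi_k=-k^{-s}\Im(e^{i\omega}Be^{i\vartheta_k})$. By Lemma \ref{l:twoscale},
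$$
L^*\psi_k=\Re(Be^{i\vartheta_k})+o(1),\qquad-\partial_t\psi_k=\Re(e^{i\omega}Be^{i\vartheta_k})+o(1),
$$
so the strict inequalities persist for large $k$.

The set $\xi_1(\cC)$ is the sector spanned by $\lambda-e^{i\omega}$ and $\Lambda-e^{i\omega}$. The scalar product of these vectors is $2-(\lambda+\Lambda)\cos\omega$. It is negative, because $\Lambda=1/\lambda>\sqrt K$ and $2/\cos\omega=\sqrt K+1/\sqrt K$. So the opening $\gamma$ of the sector is greater than $\pi/2$.

Let $-\Phi$ be the indicator function of $\{|p-\be|<\eta\}$. By Lemma \ref{l:relax}, in the coordinate $\xi_1$ the function $-\widetilde\Phi$ is nonnegative, superharmonic and at least $1$ near $\be$. Away from $\be$ it therefore dominates a positive multiple of the Green function of the sector with the pole at $\be$. Mapping the sector onto a half-plane, we obtain $-\widetilde\Phi(\be/R)\ge c_0R^{-\pi/\gamma}$ for large $R$, with $c_0>0$.

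Since $\cC$ is a cone, the operation $\Phi\mapsto\widetilde\Phi$ commutes with dilations. Lemma \ref{l:relax} applied to $\Phi(p/R)$ thus gives a member of $\mathcal F$ with $|E|\ge\frac12c_0R^{-\pi/\gamma}$. As $\pi/\gamma<2$, it remains to take $R$ large.
\end{proof}

\subsection{Construction of the counterexample}
We shall construct $u$ and $w=u-v$ as limits of smooth functions. At each stage $w$ is a subsolution of a linear equation, except on a set where $Lu$ and $Lv$ are large. The next stage moves the exceptional set to where they are larger still. In the limit the defect is not seen by $F$ on any bounded range of $r$.

\begin{proof}[Proof of Theorem \ref{t:counter}]
{\it Step 1.} We prepare periodic correctors. Fix $\kappa\in(0,\frac14)$ with $\{|p-\be|\le3\kappa\}\subset\cC$ and apply Lemma \ref{l:block} with $\eta=\kappa/20$ and $H=100/\kappa$. For $|b-1|\le\kappa$ and $0\le\tau\le1$ we set
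$$
M_\tau=3+\tau m_1,\qquad a_{b,\tau}=\frac{3b+\tau m_2}{3+\tau m_1}.
$$
By \eqref{e:m} and the symmetry of $\cC$ we have $2\be+(m_1,m_2)\in\cC$. Hence
$$
(3+\tau m_1,3b+\tau m_2)=\big(2\be+\tau(m_1,m_2)\big)+(1,3b-2)\in\cC.
$$
So $M_\tau>0$ and $\lambda<a_{b,\tau}<\Lambda$. Moreover,
$$
\partial_tM_\tau+L^*(a_{b,\tau}M_\tau)=0,\qquad\int M_\tau=3,\qquad\int M_\tau(a_{b,\tau}-b)=0.
$$

On $E$ both $3+m_1$ and $3b+m_2$ differ from $R$ by at most $\eta R+3\le2\eta R$. Therefore
\begin{equation}\label{e:onE}
M_1\ge R/2\quad\text{and}\quad|a_{b,1}-1|\le\kappa/4\quad\text{on $E$.}
\end{equation}
We take $h_0\in C_c^\infty(E;[0,1])$ with $\int h_0\ge|E|/2$ and set $h=3h_0/\int M_1h_0$. Then
\begin{equation}\label{e:h}
\int M_1(h-1)=0,\qquad0\le h\le\frac{12}{R|E|}\le\frac{\kappa R}8.
\end{equation}
Lemma \ref{l:cell} provides solutions of
\begin{equation}\label{e:correctors}
(\partial_t-a_{b,\tau}L)\chi_{b,\tau}=a_{b,\tau}-b,\qquad(\partial_t-a_{b,1}L)\tilde\chi_b=h-1,
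\end{equation}
which are smooth in $(b,\tau)$, and $\chi_{b,0}=0$. We define $\eps>0$ by
\begin{equation}\label{e:eps}
\eps\Big(3+\max_{b,\tau}\|\cD\chi_{b,\tau}\|_\infty+\max_b\|\cD\tilde\chi_b\|_\infty\Big)=\kappa.
\end{equation}

{\it Step 2.} Let $\varrho_n=(R/4)^n$. We shall find functions $u_n$, $w_n$, $v_n=u_n-w_n$, coefficients $b_n\in C^\infty(\overline{Q_T};(\lambda,\Lambda))$, open sets $Q_T\Supset U_0\Supset U_1\Supset\cdots$ and a point $z_0$ with $w_0(z_0)>0$. With $f_n=\partial_tw_n-b_nLw_n$, they will have the following properties.
\begin{itemize}
\item[(a)] $f_n<0$ on $\overline{Q_T}\setminus U_n$.
\item[(b)] On $\overline{U_n}$ we have
$$
\cD u_n\in2\varrho_n\be+\cC,\quad|b_n-1|<\kappa,\quad|Lw_n|<\eps\varrho_n,\quad|f_n|<\eps\varrho_n.
$$
\item[(c)] $\cD u_n$ and $\cD v_n$ belong to $\cC$ on $\overline{Q_T}$, and to $\frac12\varrho_j\be+\cC$ on $\overline{U_j}$ for $j<n$.
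\item[(d)] $u_{n+1}-u_n$ and $w_{n+1}-w_n$ belong to $C_c^\infty(U_n)$ and are bounded in absolute value by $2^{-n-2}w_0(z_0)$. Outside $U_n$ we have $|\cD u_{n+1}-\cD u_n|\le2^{-n}$.
\end{itemize}
To begin, we take $U_0\Subset Q_T$ and a nonnegative $\psi_0\in C_c^\infty(U_0)$ which exceeds $T$ at some point $z_0$. We set
$$
u_0=3\Big(t+\frac{x^s}{\Gamma(1+s)}\Big),\qquad w_0=\delta(\psi_0-t),\qquad b_0=1.
$$
Then $\cD u_0=3\be$, and $L\psi_0\ge0$ outside $U_0$ by \eqref{e:L}. So (a), (b) and (c) hold for a small $\delta>0$.

{\it Step 3.} We pass from $n$ to $n+1$, writing $\varrho=\varrho_n$, $\varrho'=\varrho_{n+1}$, $b=b_n(z)$ and $(X,Y)=\cD w_n(z)$. By (a) there are $\tau,\tilde\tau\in C_c^\infty(U_n;[0,1])$ such that $\tilde\tau=1$ on $\{f_n\ge0\}$ and $\tau=1$ on the support of $\tilde\tau$. By (b) we have $f_n<\eps\varrho\tilde\tau$ on $\overline{Q_T}$. We regard the periodic functions from Step 1 as functions of a fast variable $y$ and define
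$$
\Phi(z,y)=\varrho\tau(z)\phi(y),\qquad\Psi(z,y)=X\chi_{b,\tau(z)}(y)+\eps\varrho\tilde\tau(z)\tilde\chi_b(y).
$$
Both belong to $C_c^\infty(U_n\times\T^2)$. On $\overline{Q_T}\times\T^2$ we set
$$
A'=\cD u_n+\cD_y\Phi,\qquad B'=(X',Y')=\cD w_n+\cD_y\Psi,\qquad a=a_{b,\tau(z)}(y),
$$
where $a=b$ outside $U_n$.

Let $z\in\overline{U_n}$. Then
$$
A'=(\cD u_n-\varrho\be)+\varrho(\be+\tau\cD\phi)\in\varrho\be+\cC.
$$
By (b) we have $|Y|<3\eps\varrho$, so \eqref{e:eps} gives $|B'|\le\kappa\varrho$. Hence
\begin{equation}\label{e:safe}
A',\ A'-B'\in\tfrac12\varrho\be+\cC\quad\text{for $z\in\overline{U_n}$.}
\end{equation}
If $\tau(z)=1$ and $y\in E$, then $\be+\cD\phi\in\frac12R\be+\cC$, and so $A'\in2\varrho'\be+\cC$.

By \eqref{e:correctors}, everywhere on $\overline{Q_T}\times\T^2$,
$$
Y'-aX'=Y-aX+X(a-b)+\eps\varrho\tilde\tau(h-1)=f_n+\eps\varrho\tilde\tau(h-1)<\eps\varrho\tilde\tau h.
$$
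Where $|X'|$ is large, we absorb the right-hand side into the coefficient. Let $\beta$ be a smooth odd nondecreasing function equal to $1$ on $[1,\infty)$, and let
$$
\mu=\frac{X'}{\eps\varrho'},\qquad b'=a+\frac{4\tilde\tau h}R\beta(\mu).
$$
Where $\tilde\tau h>0$, \eqref{e:onE} and \eqref{e:h} give $|b'-1|<\kappa$. Elsewhere $b'=a$. Thus $\lambda<b'<\Lambda$ and
$$
Y'-b'X'<\eps\varrho\tilde\tau h\,(1-\mu\beta(\mu)).
$$
If the left-hand side is nonnegative, then $\tilde\tau h>0$ and $|\mu|<1$. Consequently, at each point of $\overline{Q_T}\times\T^2$ either $Y'-b'X'<0$, or
\begin{equation}\label{e:alt}
z\in U_n,\quad A'\in2\varrho'\be+\cC,\quad|b'-1|<\kappa,\quad|X'|<\eps\varrho',\quad|Y'-b'X'|<\eps\varrho'.
\end{equation}

In the notation of Lemma \ref{l:twoscale} with $\rho=1$, we put
$$
u_{n+1}=u_n+\Phi^k,\qquad w_{n+1}=w_n+\Psi^k,\qquad b_{n+1}(z)=b'(z,y_k(z)).
$$
Then $\cD u_{n+1}$ and $\cD w_{n+1}$ differ from $A'$ and $B'$ at $(z,y_k(z))$ by terms which tend to zero uniformly. The above alternative, \eqref{e:safe} and (c) are open conditions which hold on compact sets. So they survive for large $k$. This gives (d), and (c) for $n+1$. It also shows that the compact set $\{f_{n+1}\ge0\}$ lies in $U_n$ and that the conditions in (b), for $n+1$, hold on it. We take for $U_{n+1}$ a small neighborhood of this set. The induction is complete.

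{\it Step 4.} By (d), $u_n$ and $v_n$ converge uniformly to some $u$ and $v$. We have $u-v=-\delta t$ on $\partial_pQ_T$ and $(u-v)(z_0)>0$. Let $F_-(r)=\min\{\lambda r,\Lambda r\}$ and
$$
F_n(z,r)=\max\big\{F_-(r),\ \partial_tu_n(z)+F_-(r-Lu_n(z))\big\}.
$$
This function is continuous and satisfies \eqref{e:ell}. Since $\cD u_n\in\cC$, we have $F_n(z,0)=0$ and $\partial_tu_n=F_n(z,Lu_n)$.

Let $G_n=F_n$ for $z\notin U_n$ and $G_n=F_-$ for $z\in U_n$. Since $\cD v_n\in\cC$, we have $\partial_tv_n>F_-(Lv_n)$ everywhere. Outside $U_n$ property (a) gives
$$
\partial_tv_n-\partial_tu_n>b_n(Lv_n-Lu_n)\ge F_-(Lv_n-Lu_n).
$$
Thus $\partial_tv_n\ge G_n(z,Lv_n)$ in $Q_T$.

If $z\in U_j$ and $n>j$, then by (c) the second entry in the definition of $F_n$ is at most $\Lambda r-\frac12(\Lambda-1)\varrho_j$. Hence
$$
F_n(z,r)=G_n(z,r)=F_-(r)\quad\text{for $z\in U_j$, $n>j$ and $r\le\frac{(\Lambda-1)\varrho_j}{2(\Lambda-\lambda)}$.}
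$$
Outside $U_j$ the functions $F_n=G_n$, $n>j$, converge uniformly by (d). Since $\varrho_j\to\infty$, both $F_n$ and $G_n$ converge to the same function $F$, uniformly on bounded subsets of $\overline{Q_T}\times\R$. This $F$ is continuous, satisfies \eqref{e:ell} and vanishes for $r=0$. By Remark \ref{r:basic} (i) and Lemma \ref{l:limit}, $u$ is a solution and $v$ is a supersolution.

{\it Step 5.} We obtain the second solution by Perron's method, cf. \cite{Ishii} and \cite[Section 5]{NR}. Let $\sigma(x)=(lx^\alpha-x^s)/\Gamma(1+s)$, so that $L\sigma=-1$. For large $C$,
$$
\underline u=u_0-C\min\{t,\sigma\}\quad\text{and}\quad\overline u=\min\{v,\ u_0+Ct,\ u_0+C\sigma\}
$$
are a subsolution and a supersolution. Since $v=u_0+\delta t$ outside $U_0$, we have $\underline u\le\overline u$ for large $C$, and both equal $u_0=u$ on $\partial_pQ_T$. Let $\tilde u$ be the supremum of all subsolutions between them. It is a subsolution by the argument of Lemma \ref{l:limit}, applied to subsolutions which nearly attain $\tilde u^*(\hat z)$ near $\hat z$.

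Suppose that $\varphi$ touches $\tilde u_*$ from below at $\hat z$ and $\varphi_t<F(z,L\varphi)$ there. Then $\varphi(\hat z)<\overline u(\hat z)$, because $\overline u$ is a supersolution. For $0<\nu'\ll\nu\ll1$ the function $\varphi'=\varphi+\nu'-\nu|z-\hat z|^2$ lies below $\tilde u$ outside a small neighborhood of $\hat z$. Inside it, $\varphi'$ is a classical subsolution lying below $\overline u$. So $\max\{\tilde u,\varphi'\}$ contradicts the maximality of $\tilde u$. Hence $\tilde u$ solves \eqref{e:main}, \eqref{e:bc}, and $\tilde u(z_0)\le v(z_0)<u(z_0)$.
\end{proof}

\section{Stability}\label{s:stab}
By Theorem \ref{t:existence}, the linear problem
\begin{equation}\label{e:linear}
u_t=a(x,t)(D^\alpha_xu)_x\ \text{ in $Q_T$},\qquad u=g\ \text{ on $\partial_pQ_T$}
\end{equation}
has a unique solution $u[a]$ for each positive $a\in C(\overline{Q_T})$ and uniformly continuous $g$. One may try to reach measurable coefficients by approximation. Whether this works depends again on the ratio $\Lambda/\lambda$.

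\begin{theorem}\label{t:stab}
Let $0<\lambda<\Lambda$ be constants.
\begin{itemize}
\item[(i)] Suppose that $\Lambda/\lambda<K_\alpha$. If $a_n\in C(\overline{Q_T};[\lambda,\Lambda])$ converge a.e. to $a$, then $u[a_n]$ converges uniformly to a function which depends only on $a$ and $g$.
\item[(ii)] Suppose that $\Lambda/\lambda\ge\min\{K_\alpha^3,4K_\alpha^2\}$. There are a uniformly continuous $g$, a measurable $a:Q_T\to\{\lambda,\Lambda\}$ and $a_n,b_n\in C^\infty(\overline{Q_T};(\lambda,\Lambda))$, both converging a.e. to $a$, such that $u[a_n]$ and $u[b_n]$ are classical solutions and converge uniformly to different limits.
\end{itemize}
\end{theorem}

For part (ii) we normalize $\lambda\Lambda=1$ again and use waves with two values of $\rho$, namely $K^{\pm1/2}$. Let $\zeta=\sqrt Ke^{i\omega}$ and, for $\lambda\le a\le\Lambda$,
$$
p(a)=\int_\lambda^a\frac{d\sigma}{|\sigma-\zeta|^2},\qquad q(a)=p(1/a).
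$$
The derivative of $\arg(a-\rho e^{i\omega})$ is $\rho\sin\omega/|a-\rho e^{i\omega}|^2$, and $q'(a)=-K^{-1}|a-K^{-1/2}e^{i\omega}|^{-2}$. Therefore, on $\cC$, the functions $p(Y/X)$ and $q(Y/X)$ are affine functions of $\arg\xi_\rho(X,Y)$, for $\rho=K^{1/2}$ and $\rho=K^{-1/2}$ respectively.

For $1<a_*<\Lambda$ and small $\eps>0$ we consider two subsets of $(\lambda,\Lambda)^2$,
\begin{align*}
\Delta_1&=\{(a,b):\ \lambda<a<a_*,\ |\log p(b)-\log p(a)|<\eps\},\\
\Delta_2&=\{(a,b):\ 1/a_*<a<\Lambda,\ |\log q(b)-\log q(a)|<\eps\}.
\end{align*}
In the coordinates $(p(a),p(b))$ the first one is a triangle, whose apex corresponds to $(\lambda,\lambda)$. Its base is $B_1=\{(a_*,b):|\log p(b)-\log p(a_*)|<\eps\}$. The map $(a,b)\mapsto(1/a,1/b)$ sends $\Delta_1$ to $\Delta_2$, and $B_1$ to the base $B_2$ of $\Delta_2$.

\begin{lemma}\label{l:triangles}
If $\Lambda/\lambda\ge\min\{K^3,4K^2\}$, then $a_*$ and $\eps$ can be chosen so that $B_1\subset\Delta_2$ and $B_2\subset\Delta_1$.
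\end{lemma}

\begin{proof}
Let $\ell(a)=ap'(a)/p(a)$. Then $|(\log q)'(a)|/(\log p)'(a)=\ell(1/a)/\ell(a)$. If $\ell'(1)>0$, this quotient is less than $1$ near some $a_*>1$. The mean value theorem then gives $B_1\subset\Delta_2$ for small $\eps$, and the other inclusion follows by symmetry. Since
$$
\frac{\ell'(1)}{\ell(1)}=\frac1{|1-\zeta|^2}\Big(K-1-\frac1{p(1)}\Big),
$$
we have to show that $(K-1)p(1)>1$. The number $p(1)$ decreases with $\lambda$, so it suffices to consider $\lambda=K^{-3/2}$ and $\lambda=1/(2K)$.

The product $p(1)\Im\zeta$ is the angle at $\zeta$ in the triangle with vertices $\lambda$, $1$, $\zeta$. It exceeds its sine, and $|1-\zeta|^2=(K-1)^2/(K+1)$. Hence
$$
(K-1)p(1)>\frac{(K-1)(1-\lambda)}{|1-\zeta||\lambda-\zeta|}=\frac{(1-\lambda)\sqrt{K+1}}{|\lambda-\zeta|}.
$$
Now,
$$
(1-\lambda)^2(K+1)-|\lambda-\zeta|^2=1+K\lambda^2-2\lambda\frac{K^2+1}{K+1}.
$$
For $\lambda=K^{-3/2}$ this equals $(1+K^{-2})(1-\cos\omega)>0$. For $\lambda=1/(2K)$ it is positive because $K^2+1<K(K+1)$.
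\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stab}]
(i) By comparison we may assume that $g$ is smooth and does not depend on $x$ near $x=0$. Let $c=(\lambda+\Lambda)/2$ and $\cR=Q_T$. As in the proof of Theorem \ref{t:existence}, $u[a_n]=g+\cG h_n$, where $h_n$ is the fixed point of the contraction $h\mapsto(a_n-c)L\cG h+a_nLg-g_t$. Let $h$ be the fixed point with $a$ in place of $a_n$. Then
$$
\|h_n-h\|_c\le C\|(a_n-a)L(g+\cG h)\|_c\to0,
$$
and so $u[a_n]\to g+\cG h$ uniformly.

(ii) {\it Step 1.} Let $\Delta=\Delta_1\cup\Delta_2$ be given by Lemma \ref{l:triangles} and let
$$
\Omega=\{(X_1,Y_1,X_2,Y_2)\in\cC\times\cC:\ (a,b):=(Y_1/X_1,Y_2/X_2)\in\Delta\}.
$$
We use Lemma \ref{l:relax} with $O=Q_T$ and the two subspaces $\C\bw_\rho\times\C\bw_\rho$, $\rho=K^{\pm1/2}$. Let $d(a)=\min\{a-\lambda,\Lambda-a\}$. For $\bar a\in C(\overline{Q_T};(\lambda,\Lambda))$ and $N>0$ we set
$$
\Phi=|a-\bar a(z)|+Nd(a).
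$$
The whole construction is invariant under multiplication of $(X_1,Y_1)$ and $(X_2,Y_2)$ by separate positive constants. So, for a fixed $z$, we may write $\widetilde\Phi=G(a,b)$. We claim that
\begin{equation}\label{e:claim}
G(a,b)\le C_0d(a)\quad\text{if $(a,b)\in\Delta$ and $a=\bar a(z)$,}
\end{equation}
where $C_0$ does not depend on $N$, $\bar a$ or $z$.

For both values of $\rho$, the function $\widetilde\Phi(z,\cdot)$ is plurisubharmonic in the coordinates $\xi_\rho(X_j,Y_j)$, $j=1,2$. Hence it is plurisubharmonic in their logarithms. It depends only on the imaginary parts of the logarithms, so it is locally convex in them. Thus $G$ is convex on the segments contained in $\Delta$, both in the coordinates $(p(a),p(b))$ and in the coordinates $(q(a),q(b))$.

Let $S$ be the supremum of $G$ on $B_1\cup B_2$. Each point of $\Delta_1$ lies on a segment joining the apex to $B_1\subset\Delta$. We have $G\le\Phi$, and $\Phi$ tends to $\bar a(z)-\lambda$ at the apex. Therefore
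\begin{equation}\label{e:convex}
G(a,b)\le(1-\mu)(\bar a(z)-\lambda)+\mu S\quad\text{in $\Delta_1$},\qquad\mu=\frac{p(a)}{p(a_*)}.
\end{equation}
The same holds in $\Delta_2$ with $\Lambda-\bar a(z)$ and $\mu=q(a)/p(a_*)$. We apply these inequalities on $B_2$ and $B_1$, where $\mu=\mu_0:=p(1/a_*)/p(a_*)<1$. This gives $S\le(1-\mu_0)\Lambda+\mu_0S$, that is, $S\le\Lambda$. Since $a-\lambda$ and $p(a)$ are at most $Cd(a)$ in $\Delta_1$, and similarly in $\Delta_2$, \eqref{e:claim} follows from \eqref{e:convex}.

{\it Step 2.} Let $u_0=g=t+x^s/\Gamma(1+s)$ and $v_0=u_0+\psi_0$, where $\psi_0\in C_c^\infty(Q_T)$ is not zero. Since $(1,1)\in\Delta$, the map $(\cD u_0,\cD v_0)$ takes values in $\Omega$ if $\psi_0$ is small in $C^2$.

Suppose that $(\cD u_n,\cD v_n):\overline{Q_T}\to\Omega$ is given, and set $a_n=\partial_tu_n/Lu_n$ and $b_n=\partial_tv_n/Lv_n$. Let $\mathcal F$ consist of the maps $(\cD u,\cD v):\overline{Q_T}\to\Omega$ for which $u-u_n$ and $v-v_n$ belong to $C_c^\infty(Q_T)$ and have supremum norms less than $2^{-n-3}\|\psi_0\|_\infty$. By \eqref{e:wave} this family is flexible. Lemma \ref{l:relax} and \eqref{e:claim}, with $\bar a=a_n$ and $N=4C_0$, give a pair $u_{n+1},v_{n+1}$ in it such that
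$$
\int_{Q_T}|a_{n+1}-a_n|+4C_0\int_{Q_T}d(a_{n+1})\le2C_0\int_{Q_T}d(a_n).
$$
It follows that $\int d(a_n)$ and $\int|a_{n+1}-a_n|$ are $O(2^{-n})$. So $a_n$ converges a.e. to a function $a$ with values in $\{\lambda,\Lambda\}$. By the definition of $\Delta$ we have $|a_n-b_n|\le Cd(a_n)$, hence $b_n\to a$ a.e. as well.

By construction $u_n$ and $v_n$ are classical solutions of \eqref{e:linear} with the smooth coefficients $a_n$ and $b_n$. Thus $u_n=u[a_n]$ and $v_n=u[b_n]$. Both sequences converge uniformly, and the distance between their limits is at least $\frac12\|\psi_0\|_\infty$.
\end{proof}

\end{document}
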